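\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\into}{\int_\Omega}
\newcommand{\iq}{\iint_{Q_T}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Mean field games with congestion]{Mean field games with congestion: superquadratic growth, strong congestion and the threshold for uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study viscous mean field games on the flat torus, with an arbitrary horizon and a Hamiltonian modelled on $|p|^\beta/(m+\mu)^\alpha$. Achdou and Porretta proved their well-posedness for $1<\beta\le2$ and $\alpha\le4(\beta-1)/\beta$, except when $\alpha=\beta=2$ and $\mu=0$. We construct weak solutions for every $\beta>1$: for all $\alpha>0$ if $\mu>0$, and for all $\alpha\le\beta$ if $\mu=0$. When $\beta>2$ this requires some conditions on the terminal cost, which hold if it is a continuous function of the position. The density is unique in the whole range $\alpha\le4(\beta-1)/\beta$. For each larger $\alpha$, uniqueness fails once a uniform force field is allowed in the model.
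\end{abstract}
\maketitle

\section{Introduction}

The mean field games of Lasry and Lions \cite{LL} describe Nash equilibria in a continuum of identical players. The value function $u$ solves a backward Bellman equation, and the density $m$ of the players solves a forward Kolmogorov equation. When the interactions are local, the system reads
\begin{equation}\label{mfg}
\begin{cases}
-\partial_tu-\nu\Delta u+H(t,x,m,Du)=F(t,x,m)&\text{in }Q_T=(0,T)\times\Omega,\\
\partial_tm-\nu\Delta m-\dive\big(mH_p(t,x,m,Du)\big)=0&\text{in }Q_T,\\
m(0)=m_0,\qquad u(T)=G(x,m(T))&\text{in }\Omega,
\end{cases}
\end{equation}
where $\nu>0$ and $\Omega=\R^N/\mathbb Z^N$. In the congestion models of Lions \cite{L}, moving is more expensive in a dense crowd. The basic example is
\begin{equation}\label{model}
H=\frac{|p|^\beta}{\beta(m+\mu)^\alpha},\qquad \beta>1,\quad\alpha>0,\quad\mu\ge0 .
\end{equation}
The congestion is called singular if $\mu=0$. Lions showed that smooth solutions are unique when $F$ and $G$ are increasing in $m$ and
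\begin{equation}\label{lions}
\alpha\le\frac{4(\beta-1)}\beta .
\end{equation}

Solutions for small $T$ were obtained in \cite{GV,Gr,CGM}. For arbitrary $T$, the closest earlier work is that of Achdou and Porretta \cite{AP}. They proved existence and uniqueness of weak solutions when $1<\beta\le2$ and \eqref{lions} holds, leaving out the point $\alpha=\beta=2$ when $\mu=0$. Their arguments build on the theory of Porretta \cite{P15} for Hamiltonians independent of $m$. For such Hamiltonians, superquadratic growth was treated by duality in \cite{CGPT}, but congestion destroys the variational structure.

More recently, monotonicity methods have produced solutions of a variational inequality associated with \eqref{mfg}, see \cite{FGT}. Under further assumptions these coincide with a positive strong solution, if there is one \cite{FGM}. The same methods apply to stationary first order problems with congestion \cite{FGU}, and to time dependent first order problems with power growth \cite{GU}. They all need a monotonicity condition, which for \eqref{model} is \eqref{lions}. To our knowledge, the range of exponents in \cite{AP} has not been enlarged.

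In this paper we prove the following.
\begin{itemize}
\item Weak solutions exist for every $\beta>1$, for all $\alpha>0$ if $\mu>0$ and for all $\alpha\le\beta$ if $\mu=0$. For $\beta\le2$ and $\mu>0$, this is the existence theorem of \cite{AP} with no upper bound on $\alpha$.
\item The density is unique in the whole range \eqref{lions}, for all $\beta>1$ and $\mu\ge0$. At the point $\alpha=\beta=2$, $\mu=0$, mass may flow through the set $\{m=0\}$. The formulation of \cite{AP} can then have no solution, and the flux has to be treated as an unknown.
\item The bound \eqref{lions} is optimal for the family
\begin{equation}\label{tilt}
H=\frac{|p+P(t)|^\beta}{\beta(m+\mu)^\alpha},\qquad \mu>0,\quad P\text{ bounded},
\end{equation}
in which a term $P(t)\cdot q$ is added to the cost of moving with velocity $q$. For each larger $\alpha$ there are two classical solutions, although $F$ is increasing and $G=0$. Earlier examples of non uniqueness, such as those of \cite{BF}, rely on non monotone couplings.
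\end{itemize}

The overall strategy is that of \cite{AP}. In particular, we take from that paper the crossed energy inequality, the idea of bounding products of mollified quantities by means of the equations, and the monotonicity argument for the terminal cost. Our main new tool is the interpolation inequality \eqref{interp}, which gives the crossed inequality for all $\alpha\le\beta$ at once. For $\alpha>\beta$ we argue without the crossed inequality.

Some questions remain open. We do not prove existence for $\mu=0$ and $\alpha>\beta$; Remark \ref{noflux} shows that the data no longer control the flux there. For $\alpha>\beta>2$ we need the condition \eqref{conc} on $G$, and we obtain an energy inequality rather than an identity. Finally, our example of non uniqueness has $P\ne0$.

Sections 2 and 3 contain the assumptions and the results. Approximate solutions are studied in Section 4 and the crossed inequality in Section 5. Existence is proved in Section 6 and uniqueness in Section 7. The examples are in Section 8.

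\section{Running assumptions}

We set $\beta'=\beta/(\beta-1)$, $\gamma=\alpha/(\beta-1)$ and $\lambda=\alpha/\beta=\gamma/\beta'$. The letters $c,C$ denote positive constants, and the variables $(t,x)$ are often omitted. The initial datum is a probability density $m_0\in L^\infty(\Omega)$.

The functions $F,G$ are measurable in $(t,x)$ and continuous in $m\ge0$. We assume that there are nondecreasing functions $f,g:[0,\infty)\to[1,\infty)$ such that
\begin{equation}\label{FG}
c f(m)\le F\le Cf(m),\qquad cg(m)\le G\le Cg(m),\qquad G\text{ is nondecreasing in }m.
\end{equation}
It is enough that \eqref{FG} hold after adding constants to $F$ and $G$, since this only adds an affine function of $t$ to $u$. Furthermore,
\begin{equation}\label{Gsuper}
\text{if $\beta>2$, either $g$ is unbounded, or $G=G(x)$ is continuous.}
\end{equation}
The case where $\beta>2$ and $G=G(x)$ is continuous will be called the \emph{uncoupled case}.

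The Hamiltonian is defined for $m\ge0$ with $m+\mu>0$. It is measurable in $(t,x)$, continuous in $m$, and convex and $C^1$ in $p$. Its size is measured by
\[
K(m,p)=1+\kappa(m+\mu)^\gamma+\frac{|p|^\beta}{(m+\mu)^\alpha},
\]
where $\kappa\in\{0,1\}$ indicates whether lower order terms are allowed. If $\beta\le2$, then $\kappa=1$. If $\beta>2$, then $\kappa=0$, but $\kappa=1$ is also permitted when $m^\gamma\le Cf(m)$. We assume
\begin{gather}
H(m,0)\le0,\qquad |H_p|\le CK^{1/\beta'}(m+\mu)^{-\lambda},\label{H1}\\
\min\{H,\ H_p\cdot p-H\}\ge cK-C(1+\kappa m^\gamma),\label{H2}\\
\text{if $\mu=0$: }\ \liminf_{m\to0}\inf_pH\ge0;\qquad\text{if $\mu=0$ and $\alpha=\beta$: $H$ is given by \eqref{model}.}\label{H3}
\end{gather}
Since $|p|\le K^{1/\beta}(m+\mu)^\lambda$, convexity gives $H_p\cdot p-H\ge0$ and $|H|\le CK$.

These conditions hold for \eqref{model}, and for \eqref{tilt} after subtracting a constant from $H$ and $F$. For $\beta\le2$, the growth conditions above follow from those of \cite[Section 2]{AP}. The first part of \eqref{H3} expresses the normalization $H(t,x,0,p)\ge0$ used there.

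We call $(m,p,w,h)$ a \emph{state} at $(t,x)$ in either of the following situations:
\begin{itemize}
\item $m\ge0$, $m+\mu>0$, $w=mH_p(m,p)$ and $h=H(m,p)$;
\item (vacuum) $m=\mu=0$, $p=0$ and $h=|w|^{\beta'}/\beta$, where $w=0$ unless $\alpha=\beta$. We then put $K=1+|w|^{\beta'}$.
\end{itemize}
The second line is natural because, for \eqref{model} with $\mu=0$ and $\alpha=\beta$, one has $H=|mH_p|^{\beta'}/\beta$ for all $m>0$. If $\alpha\le\beta$ or $\mu>0$, every state satisfies
\begin{equation}\label{state}
\begin{gathered}
|p|\le CK^{1/\beta}(1+m)^\lambda,\qquad |w|\le CK^{1/\beta'}(1+m)^{(1-\lambda)_+},\\
cK-C(1+\kappa m^\gamma)\le h\le CK,\qquad |w\cdot p|\le CmK .
\end{gathered}
\end{equation}

For uniqueness we use Lions' condition in the following form. For a.e.\ $(t,x)$ and any two states,
\begin{equation}\label{mono}
\begin{gathered}
E:=(w_1-w_2)\cdot(p_1-p_2)+\big(F(m_1)-h_1-F(m_2)+h_2\big)(m_1-m_2)\ge0,\\
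\text{and $w_1=w_2$ whenever $E=0$ and $m_1+m_2>0$.}
\end{gathered}
\end{equation}
This is implied by the strict monotonicity assumed in \cite{AP}.

\begin{lemma}\label{modelmono}
Let $H$ be given by \eqref{model} or \eqref{tilt}, and let $F$ be nondecreasing in $m$. Then \eqref{lions} implies \eqref{mono}.
\end{lemma}

\begin{proof}
We may take $F=0$ and, after translating $p$, $P=0$. Suppose first that neither state is a vacuum. Put $z=m_2-m_1$, $r=p_2-p_1$, $(m,p)=(m_1+sz,p_1+sr)$ and $M=m+\mu$. If $p\equiv0$ there is nothing to prove. Otherwise write $r=r_\parallel p/|p|+r_\perp$. Integrating the derivative of $s\mapsto mH_p\cdot r-zH$, we find
\begin{multline*}
E=\int_0^1\frac{|p|^{\beta-2}}{M^\alpha}\Big\{m|r_\perp|^2+(\beta-1)m\Big(r_\parallel-\frac{\alpha|p|z}{2(\beta-1)M}\Big)^2\\
+\frac{\alpha|p|^2z^2}{M}\Big(\frac1\beta-\frac{\alpha m}{4(\beta-1)M}\Big)\Big\}\,ds\ge0 .
\end{multline*}
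Let $E=0$ and $m_1+m_2>0$. If $z=0$, then $r=0$. If $z\ne0$, then $\mu=0$, equality holds in \eqref{lions}, and $\beta mr=2zp$ for all $s$. Thus $r\neq0$, and differentiating in $s$ gives $\beta=2=\alpha$. In that case $w=p/m=r/z$ does not depend on $s$.

Now let the second state be a vacuum. If $\alpha<\beta$, then $w_2=0$ and $E=0$ when $m_1=0$, while $E=m_1^{1-\alpha}|p_1|^\beta/\beta'$ when $m_1>0$. Since $4(\beta-1)\le\beta^2$, the only other case is $\alpha=\beta=2$, where $E=\frac12m_1|w_1-w_2|^2$. In both cases \eqref{mono} follows.
\end{proof}

\section{Main results}

Until Section 8 we assume \eqref{FG}--\eqref{H3}, and that $\alpha\le\beta$ if $\mu=0$. We write $\Gamma_t=e^{\nu t\Delta}$.

\subsection{Weak solutions}
Let $u\in L^1(Q_T)$ be bounded below, and let $F,h\in L^1(Q_T)$ and $\psi\in L^1(\Omega)$. We call $u$ a \emph{subsolution with terminal value $\psi$} if
\begin{equation}\label{sub}
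\iq u(\partial_t\varphi-\nu\Delta\varphi)+\iq h\varphi\le\iq F\varphi+\into\psi\varphi(T)
\end{equation}
for all $0\le\varphi\in C_c^\infty((0,T]\times\Omega)$. The difference of the two sides is a measure $\sigma\ge0$ on $(0,T]\times\Omega$. It is finite, as one sees by taking $\varphi=\varphi(t)$. For a.e.\ $t$,
\begin{equation}\label{duh}
u(t)=\Gamma_{T-t}\psi+\int_t^T\Gamma_{s-t}(F-h)(s)\,ds-\int_{(t,T]}\Gamma_{s-t}\,\sigma(ds).
\end{equation}
The right-hand side is right continuous from $[0,T)$ into $L^1(\Omega)$. We identify it with $u$, which defines $u(0)\in L^1(\Omega)$.

\begin{definition}\label{def}
A triple $(u,m,w)$ is a weak solution of \eqref{mfg} if the following hold.
\begin{enumerate}
\item[(i)] $u\in L^1(0,T;W^{1,1}(\Omega))$ is bounded below, $(m,Du,w,h)$ is a state a.e.\ (this determines $h$), and $(1+m)K$ and $mf(m)$ belong to $L^1(Q_T)$.
\item[(ii)] $\partial_tm-\nu\Delta m-\dive w=0$ and $m(0)=m_0$ in the sense of distributions. In particular, $t\mapsto m(t)$ is a weakly continuous curve of probability measures on $[0,T]$.
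\item[(iii)] Except in the uncoupled case, $m(T)$ is a function and $m(T)g(m(T))\in L^1(\Omega)$. In all cases \eqref{sub} holds with $F=F(t,x,m)$ and $\psi=G(x,m(T))$.
\item[(iv)] The energy inequality holds:
\begin{equation}\label{energy}
\into m_0u(0)\ge\iq\big(w\cdot Du-mh+mF(m)\big)+\into G(x,m(T))\,m(T).
\end{equation}
\end{enumerate}
\end{definition}

The right-hand side of \eqref{energy} is the mean cost paid by the players. If $u$ and $m>0$ are smooth, \eqref{energy} says that $\int m\,d\sigma\le0$, so the solution is classical. The combination of a subsolution with an energy condition comes from \cite{CGPT} and \cite[Definition 3.7]{AP}. In the range treated in \cite{AP}, the solutions defined there satisfy Definition \ref{def}; for $\mu>0$ this uses \cite[Lemma 6.4]{AP}.

\subsection{Existence, uniqueness and optimality}

\begin{theorem}\label{existence}
Let $\beta>1$, $\alpha>0$ and $\mu\ge0$, with $\alpha\le\beta$ if $\mu=0$. If $\alpha>\beta>2$, assume in addition that
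\begin{equation}\label{conc}
m\mapsto G(x,m)\text{ is concave and }m\mapsto mG(x,m)\text{ is convex.}
\end{equation}
Then \eqref{mfg} has a weak solution. Moreover:
\begin{enumerate}
\item[(a)] if $\alpha\le\beta$, every weak solution satisfies \eqref{energy} with equality;
\item[(b)] if $\beta\le2$ and $\mu>0$, there is a weak solution for which \eqref{sub} is an equality, $m\in C([0,T];L^1(\Omega))$ and $m>0$ a.e.
\end{enumerate}
\end{theorem}

The solution in (b) is a solution in the sense of \cite[Definition 3.1]{AP}. Conditions \eqref{Gsuper} and \eqref{conc} both hold if $G=G(x)$ is continuous, or if $G=G_0(x)+m^\theta$ with $G_0$ bounded and $0<\theta\le1$.

\begin{theorem}\label{uniqueness}
Let $\beta>1$ and $\mu\ge0$, and assume \eqref{lions} and \eqref{mono}. Any two weak solutions have the same density $m$, and their value functions agree a.e.\ in $\{m>0\}$. If $\mu=0$ or $\beta\le2$, the value functions agree a.e.\ in $Q_T$.
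\end{theorem}

\begin{theorem}\label{nonuniq}
Let $N\ge1$, $\nu>0$, $\beta>1$, $\mu>0$ and $\alpha>(1+\mu)\,4(\beta-1)/\beta$. There exist $T>0$, a smooth $P(t)$, and a smooth $F(t,x,m)$ which is affine and strictly increasing in $m$, with the following property. System \eqref{mfg}, with the Hamiltonian \eqref{tilt}, $m_0=1$ and $G=0$, has two classical solutions with distinct positive densities.
\end{theorem}

Together with Lemma \ref{modelmono}, this shows that \eqref{lions} is necessary and sufficient for the density to be unique for all Hamiltonians \eqref{tilt} and all nondecreasing couplings satisfying our assumptions.

\section{Approximations of \eqref{mfg}}

For $n\ge1$ define
\[
H^n(m,p)=\min_{q\in\R^N}\big\{H(m+\tfrac1n,q)+n|p-q|\big\}.
\]
This function is continuous in $m$, and convex and $n$-Lipschitz in $p$. Also $H^n(m,0)\le0$. At any minimizer $q$, the subdifferential of $H^n$ at $p$ reduces to $H_p(m+\frac1n,q)$, and $H_p(m+\frac1n,q)\cdot(p-q)=n|p-q|$. Hence $H^n$ is $C^1$ in $p$, and
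\begin{equation}\label{infconv}
H^n_p(m,p)=H_p(m+\tfrac1n,q),\qquad (H^n_p\cdot p-H^n)(m,p)=(H_p\cdot q-H)(m+\tfrac1n,q).
\end{equation}

\begin{lemma}
System \eqref{mfg} with $H$ replaced by $H^n$ has a distributional solution $(u_n,m_n)$, whose components are bounded, nonnegative and belong to $L^2(0,T;H^1)\cap C([0,T];L^2)$.
\end{lemma}

\begin{proof}
By \cite[Chapter III]{LSU}, the solutions of the Kolmogorov equation with datum $m_0$ and drift bounded by $n$ take values in a fixed interval $[0,R_n]$. They are also uniformly H\"older continuous away from $t=0$. Consider the pairs $(\bar m,\bar\xi)\in L^2(Q_T)\times L^2(\Omega)$ with values in $[0,R_n]$. Given such a pair, solve
\[
-\partial_tu-\nu\Delta u+H^n(\bar m,Du)=F(\bar m),\qquad u(T)=G(\bar\xi).
\]
The data are bounded and the nonlinearity is Lipschitz. So $u$ is unique and bounded, and it depends continuously on $(\bar m,\bar\xi)$ in $L^2(0,T;H^1)$. It is nonnegative by comparison. Let $m$ solve the Kolmogorov equation with drift $H^n_p(\bar m,Du)$. The map $(\bar m,\bar\xi)\mapsto(m,m(T))$ is continuous and compact, and Schauder's theorem applies.
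\end{proof}

Let $q_n$ be the minimizer of least norm in the definition of $H^n(m_n,Du_n)$. We set
\begin{gather*}
M_n=m_n+\mu+\tfrac1n,\quad K_n=K(m_n+\tfrac1n,q_n),\quad h_n=H^n(m_n,Du_n),\\
b_n=H^n_p(m_n,Du_n),\quad w_n=m_nb_n,\quad \ell_n=b_n\cdot Du_n-h_n,\\
F_n=F(m_n),\quad \xi_n=m_n(T),\quad G_n=G(\xi_n).
\end{gather*}
By \eqref{H1}, \eqref{H2} and \eqref{infconv},
\begin{equation}\label{pointn}
\begin{gathered}
\ell_n\ge0,\qquad |b_n|\le CK_n^{1/\beta'}M_n^{-\lambda},\\
\min\{\ell_n,\ h_n-n|Du_n-q_n|\}\ge cK_n-C(1+\kappa m_n^\gamma).
\end{gathered}
\end{equation}
For $\phi\in C^2(\R)$, test the Kolmogorov equation with $\phi(u_n)$ and the Bellman equation with $m_n\phi'(u_n)$. This gives
\begin{equation}\label{phi}
\into m_n(t)\phi(u_n(t))=\into\xi_n\phi(G_n)+\int_t^T\!\!\into m_n\big[\phi'(u_n)(\ell_n+F_n)-\nu\phi''(u_n)|Du_n|^2\big].
\end{equation}

\begin{lemma}\label{estimates}
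With $C$ independent of $n$,
\[
\iq\big[(1+m_n)K_n+|h_n|+n|Du_n-q_n|+m_nF_n\big]+\into\xi_nG_n\le C .
\]
If $\beta\le2$, then also $\sup_t\into m_n(t)^{1+\gamma}\le C$. The sequences $F_n$, $G_n$ and $\kappa m_n^\gamma$ are equi-integrable.
\end{lemma}

\begin{proof}
Let $A_n=\iq m_n(\ell_n+F_n)+\into\xi_nG_n$. By \eqref{phi} with $\phi(s)=s$, we have $A_n=\into m_0u_n(0)$. Integrating the Bellman equation gives
\begin{equation}\label{intu}
\into u_n(0)+\iq h_n=\iq F_n+\into G_n .
\end{equation}
By \eqref{FG}, for every $\ep>0$,
\begin{equation}\label{eps}
F\le\ep mF+C_\ep,\qquad G\le\ep mG+C_\ep,\qquad m^\gamma\le\ep m^{1+\gamma}+C_\ep .
\end{equation}
As $u_n\ge0$ and $m_0$ is bounded, we deduce
\[
A_n\le C_\ep+C\ep\Big(A_n+\kappa\iq m_n^{1+\gamma}\Big).
\]
We claim that $\kappa\iq m_n^{1+\gamma}\le C(1+A_n)$. If $\beta>2$, this follows from the choice of $\kappa$. If $\beta\le2$, then $\beta'\ge2$ and $M_n^\gamma\le K_n$, so
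\[
m_n^{1+\gamma}|b_n|^2\le Cm_nM_n^{\gamma(1-2/\beta')}K_n^{2/\beta'}\le Cm_nK_n\le C(m_n\ell_n+m_n+m_n^{1+\gamma}).
\]
Test the Kolmogorov equation with $(m_n+\de)^\gamma$, use Young's inequality and let $\de\to0$. We obtain $\frac d{dt}\into m_n^{1+\gamma}\le C\into m_n^{1+\gamma}|b_n|^2$. Gronwall's lemma yields $\sup_t\into m_n^{1+\gamma}\le C(1+A_n)$, which proves the claim.

Choosing $\ep$ small, we get $A_n\le C$. The other assertions follow from \eqref{pointn}, \eqref{intu} and \eqref{eps}.
\end{proof}

\begin{prop}\label{limit}
Along a subsequence, $m_n\to m$, $u_n\to u$, $Du_n\to Du$ and $q_n\to Du$ in $L^1(Q_T)$ and a.e., while $w_n\rightharpoonup w$ and $G_n\rightharpoonup\psi$ weakly in $L^1$. Moreover $\xi_n\rightharpoonup\xi:=m(T)$ as measures, and weakly in $L^1(\Omega)$ except in the uncoupled case.

The triple $(u,m,w)$ satisfies {\rm(i)} and {\rm(ii)} of Definition \ref{def}, the function $u\ge0$ is a subsolution with terminal value $\psi$, and
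\begin{equation}\label{fatou}
\limsup_n\into\xi_nG_n\le\into m_0u(0)-\iq\big(w\cdot Du-mh+mF(m)\big).
\end{equation}
\end{prop}

\begin{proof}
\emph{Compactness.} Since $\lambda\le1$ or $\mu>0$,
\[
|w_n|\le CK_n^{1/\beta'}M_n^{1-\lambda}\le C\big[(1+m_n)K_n\big]^{1/\beta'}(1+m_n)^{(1-\alpha)_+/\beta}.
\]
The last two exponents add up to less than $1$, so $w_n$ is bounded in $L^s(Q_T)$ for some $s>1$. By Duhamel's formula, $m_n$, $u_n$ and $Du_n$ are convolutions of bounded sequences of measures with the heat kernel or its gradient. These kernels belong to $L^1(Q_T)$. Approximating them by smooth kernels, we see that the three sequences are relatively compact in $L^1(Q_T)$.

Lemma \ref{estimates} gives $q_n-Du_n\to0$, the weak compactness of $G_n$, and $F_n\to F(m)$ in $L^1$. The Kolmogorov equation passes to the limit, and $m_n(t)\rightharpoonup m(t)$ for every $t$. If $\beta\le2$ or $g$ is unbounded, $\xi_n$ is equi-integrable by the same lemma.

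\emph{The limit is a state.} Let $V=\{m+\mu=0\}$. Outside $V$, we have a.e.
\[
K_n\to K,\qquad w_n\to mH_p(m,Du),\qquad m_n\ell_n\to w\cdot Du-mh,\qquad h_n\to h .
\]
For the last limit, note that $H(m_n+\frac1n,q_n)\le h_n\le H(m_n+\frac1n,Du_n)$.

On $V$ we have $M_n\to0$ and $|q_n|\le K_n^{1/\beta}M_n^\lambda$, with $K_n$ bounded in $L^1$. Hence $Du=0$ there. If $\alpha<\beta$, the same reasoning shows that $w_n\to0$ in measure on $V$, so $w=0$ on $V$; also $\liminf h_n\ge0$ on $V$ by \eqref{H3}. If $\alpha=\beta$ and $\mu=0$, then $h_n\ge|w_n|^{\beta'}/\beta$, and we use the weak lower semicontinuity of the $L^{\beta'}$ norm on $V$.

The negative part of $h_n$ is equi-integrable. Fatou's lemma therefore gives (i), and also $\liminf\iq h_n\varphi\ge\iq h\varphi$ for bounded $\varphi\ge0$. This proves \eqref{sub}.

\emph{The energy.} For a.e.\ $t$, we may assume $u_n(t)\to u(t)$ in $L^1(\Omega)$. Since
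\[
u_n(0)\le\Gamma_tu_n(t)+\int_0^t\Gamma_s\big(F_n+C+C\kappa m_n^\gamma\big)\,ds ,
\]
we get $\limsup_n\into m_0u_n(0)\le\into m_0\Gamma_tu(t)+o(1)$ as $t\to0$. Hence $\limsup_n A_n\le\into m_0u(0)$. As $m_n\ell_n$ and $m_nF_n$ are nonnegative, and $w\cdot Du-mh=0$ on $V$, Fatou's lemma gives \eqref{fatou}.
\end{proof}

\section{Crossed energy inequality}

In this section $\alpha\le\beta$. The subscript $\de$ denotes convolution in $x$ with a standard symmetric mollifier.

\begin{lemma}\label{crossed}
For $i=1,2$, let $(u_i,m_i,w_i)$ satisfy {\rm(i)} and {\rm(ii)} of Definition \ref{def}. Let $u_i$ be a subsolution, with source $F(m_i)$, terminal value $\psi_i\ge0$ and defect measure $\sigma_i$. Assume either that the $\psi_i$ are continuous, or that $m_j(T)\in L^1(\Omega)$ and, for some $\Theta\in L^1(\Omega)$,
\begin{equation}\label{theta}
\psi_i(y)\,m_j(T,z)\le\Theta(y)+\Theta(z)\qquad(y,z\in\Omega;\ i,j=1,2).
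\end{equation}
Then, for all $i,j\in\{1,2\}$, we have $(w_j)_\de\cdot(Du_i)_\de\to w_j\cdot Du_i$ in $L^1(Q_T)$ and $m_jh_i\in L^1(Q_T)$. Moreover
\begin{equation}\label{cross}
\into m_0u_i(0)+D_{ij}=\iq\big(w_j\cdot Du_i-m_jh_i+m_jF(m_i)\big)+\into\psi_i\,m_j(T),
\end{equation}
where
\[
D_{ij}=\lim_{\de\to0}\Big\{\int(m_j)_\de\,d(\sigma_i)_\de+\big\|(m_j)_\de(h_i)_\de-m_jh_i\big\|_{L^1(Q_T)}\Big\}\ge0 .
\]
\end{lemma}

\begin{proof}
The functions $(m_j)_\de$ and $(u_i)_\de$ are bounded and smooth in $x$. In time, the first is absolutely continuous and the second has bounded variation. The product rule gives
\begin{multline}\label{moll}
\into(m_0)_\de\,u_i(0)_\de+\iq(m_j)_\de(h_i)_\de+\int(m_j)_\de\,d(\sigma_i)_\de\\
=\iq(w_j)_\de\cdot(Du_i)_\de+\iq(m_j)_\de\,F(m_i)_\de+\into(\psi_i)_\de\,m_j(T)_\de .
\end{multline}

\emph{Step 1: lower order terms.} Since $f$ is nondecreasing, $f(a)b\le af(a)+bf(b)$. Averaging this in both variables, we get
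\[
0\le(m_j)_\de F(m_i)_\de\le C\big(m_if(m_i)+m_jf(m_j)\big)_\de .
\]
The right-hand side converges in $L^1$, so $(m_j)_\de F(m_i)_\de\to m_jF(m_i)$ in $L^1$. The same argument applies to $\kappa(m_j)_\de(m_i^\gamma)_\de$. It also applies to the terminal term under \eqref{theta}, and that term obviously converges if $\psi_i$ is continuous. The initial term converges because $m_0\in L^\infty$ and $u_i(0)\in L^1$. By \eqref{state} and \eqref{moll}, we deduce
\begin{equation}\label{pre}
\iq(m_j)_\de(K_i)_\de\le C+C\iq|w_j|_\de\,|Du_i|_\de .
\end{equation}

\emph{Step 2: interpolation.} For functions $K,S\ge0$ and $a,b\in[0,1]$, the product $K^aS^b$ is a weighted geometric mean of $KS$, $K$, $S$ and $1$. H\"older's inequality gives
\[
(K^aS^b)_\de\le(KS)_\de^{\,ab}\;K_\de^{\,a(1-b)}\;S_\de^{\,(1-a)b}.
\]
In view of \eqref{state}, we use this with $S=1+m$, taking $(a,b)=(1/\beta,\lambda)$ for $Du_i$ and $(a,b)=(1/\beta',1-\lambda)$ for $w_j$. This is possible because $\lambda\le1$. Set
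\[
Y=(1+m_1)K_1+(1+m_2)K_2\in L^1(Q_T),\qquad X^\de=(K_1+K_2)_\de\,(2+m_1+m_2)_\de .
\]
Multiplying the two estimates, we obtain
\begin{equation}\label{interp}
|w_j|_\de\,|Du_i|_\de\le C\,(Y_\de)^\tau(X^\de)^{1-\tau},\qquad\tau=\frac\lambda\beta+\frac{1-\lambda}{\beta'}\in(0,1).
\end{equation}
For fixed $\de$ the function $X^\de$ is integrable, since $(m_j)_\de$ is bounded. Summing \eqref{pre} over the four pairs $(i,j)$ gives
\[
\iq X^\de\le C+C\Big(\iq X^\de\Big)^{1-\tau}.
\]
So $X^\de$ is bounded in $L^1(Q_T)$, and $m_jK_i\in L^1(Q_T)$ by Fatou's lemma. For every measurable set $A\subset Q_T$, \eqref{interp} now yields
\[
\iint_A|w_j|_\de|Du_i|_\de\le C\Big(\iint_AY_\de\Big)^\tau .
\]
Thus $(w_j)_\de\cdot(Du_i)_\de$ is equi-integrable, and it converges in $L^1$ by Vitali's theorem.

\emph{Step 3: conclusion.} The functions $(m_j)_\de(h_i)_\de$ converge in measure to $m_jh_i$. By Step 1 they are bounded below by a family which converges in $L^1$. Hence the negative part of $(m_j)_\de(h_i)_\de-m_jh_i$ tends to $0$ in $L^1$, that is,
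\[
\iq(m_j)_\de(h_i)_\de=\iq m_jh_i+\big\|(m_j)_\de(h_i)_\de-m_jh_i\big\|_{L^1}+o(1).
\]
Inserting this in \eqref{moll} shows that the limit $D_{ij}$ exists and satisfies \eqref{cross}.
\end{proof}

The lemma applies to any two weak solutions. Indeed, outside the uncoupled case, \eqref{theta} follows from $g(a)b\le ag(a)+bg(b)$. Comparing \eqref{cross} for $i=j$ with \eqref{energy}, we find
\begin{equation}\label{Dii}
D_{ii}=0\quad\text{for every weak solution.}
\end{equation}
This proves assertion (a) of Theorem \ref{existence}.

\section{Existence for non singular and singular congestion}

Let $(u,m,w)$, $\psi$ and $\xi$ be given by Proposition \ref{limit}. We first identify the terminal value.

\begin{lemma}\label{terminal}
Suppose that $\alpha\le\beta$ or $\beta\le2$, and exclude the uncoupled case. Then, along a subsequence, $G_n\to G(\xi)$ in $L^1(\Omega)$, and $\into\xi G(\xi)\le\liminf\into\xi_nG_n$.
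\end{lemma}

\begin{proof}
Let $\Psi(s)=\int_0^sg$ and $\Psi^*(r)=\sup_{s\ge0}(rs-\Psi(s))$. Both $\Psi(s)$ and $\Psi^*(g(s))$ are at most $sg(s)$. Hence $\Psi(\xi_n)$ and $\Psi^*(G_n/C)$ are bounded in $L^1$, with $C$ as in \eqref{FG}. By weak lower semicontinuity, $\Theta=C\Psi(\xi)+C\Psi^*(\psi/C)$ is integrable. Young's inequality gives $\psi(y)\xi(z)\le\Theta(y)+\Theta(z)$, and in particular $\psi\xi\in L^1$.

Let $T_k(s)=\min(s,k)$. We claim that
\begin{equation}\label{minty}
\limsup_n\into\xi_nT_k(G_n)\le\into\xi\psi\qquad\text{for every }k.
\end{equation}
If $\alpha\le\beta$, apply Lemma \ref{crossed} with both triples equal to $(u,m,w)$. It shows that the right-hand side of \eqref{fatou} is at most $\into\xi\psi$, and \eqref{minty} follows.

Now let $\beta\le2$, with $\alpha$ arbitrary. Apply \eqref{phi} to smooth, concave, nondecreasing approximations of $T_k$. We get $\into\xi_nT_k(G_n)\le\into m_n(t)T_k(u_n(t))$. By \eqref{duh}, for a.e.\ $t$,
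\begin{gather*}
\limsup_n\into\xi_nT_k(G_n)\le\into m(t)T_k(u(t))\le\into m(t)T_k(U(t)),\\
\text{where}\quad U(t)=\Gamma_{T-t}\psi+\int_t^T\Gamma_{s-t}|F(m)-h|\,ds .
\end{gather*}
As $t\to T$, we have $U(t)\to\psi$ in $L^1$, and $m(t)\rightharpoonup\xi$ in $L^{1+\gamma}$ by Lemma \ref{estimates}. The last integral therefore tends to $\into\xi T_k(\psi)$, which proves \eqref{minty}.

We conclude as in \cite[Lemma 6.1]{AP}. The functions
\[
R_n^k=\big(T_k(G_n)-T_k(G(\xi))\big)(\xi_n-\xi)
\]
are nonnegative and nondecreasing in $k$. By \eqref{minty} and the weak convergence of $\xi_n$, for every $j>0$,
\[
\limsup_n\into R_n^k\le\into\xi\psi-\liminf_n\into\xi T_k(G_n)\le\into(\xi-T_j(\xi))\psi+j\sup_n\into(G_n-k)_+ .
\]
Let $k\to\infty$ and then $j\to\infty$. The right-hand side tends to $0$, since $G_n$ is equi-integrable. By monotonicity in $k$, it follows that $R_n^k\to0$ in $L^1$ for each $k$. Along a subsequence the convergence holds a.e., for all integers $k$.

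Since $G$ is continuous and nondecreasing in $m$, this forces $G_n\to G(\xi)$ a.e., and hence in $L^1$. Finally, $\into\xi T_k(G(\xi))=\lim\into\xi_nT_k(G_n)\le\liminf\into\xi_nG_n$, and we let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of existence in Theorem \ref{existence}]
By Proposition \ref{limit}, it is enough to check that
\begin{equation}\label{two}
\psi\le G(\xi)\qquad\text{and}\qquad\into\xi G(\xi)\le\liminf_n\into\xi_nG_n .
\end{equation}
Indeed, $u$ is then a subsolution with terminal value $G(\xi)$, and \eqref{fatou} gives \eqref{energy}. In the uncoupled case \eqref{two} is immediate. Otherwise, if $\alpha\le\beta$ or $\beta\le2$, it is contained in Lemma \ref{terminal}. In the remaining case $\alpha>\beta>2$, it follows from \eqref{conc} and the weak lower semicontinuity of convex integral functionals.
\end{proof}

\begin{proof}[Proof of assertion {\rm(b)}]
Let $\beta\le2$ and $\mu>0$, so that $G_n\to\psi=G(\xi)$ in $L^1$.

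\emph{The measure $\sigma$ vanishes.} We use an exponential change of unknown, as is customary for equations with natural growth (compare \cite{P99}). Choose $\Lambda>0$ such that $h_n\le\nu\Lambda|Du_n|^2+C(1+m_n^\gamma)$. The function $v_n=e^{-\Lambda u_n}\in(0,1]$ satisfies
\begin{equation}\label{exp}
-\partial_tv_n-\nu\Delta v_n=-\Lambda v_n\big(F_n-h_n+\nu\Lambda|Du_n|^2\big)\le C(1+m_n^\gamma).
\end{equation}
Integrating the equation shows that $v_n|Du_n|^2$ is bounded in $L^1$. So $v=e^{-\Lambda u}$ belongs to $L^2(0,T;H^1)$, and $v|Du|^2\in L^1$. By Fatou's lemma,
\[
-\partial_tv-\nu\Delta v\le-\Lambda v\big(F-h+\nu\Lambda|Du|^2\big)\quad\text{in }\mathcal D'(Q_T).
\]
Let $\chi_\ep(v)=-\Lambda^{-1}\log(v+\ep)$. The chain rule, justified by mollification in $(t,x)$, gives
\begin{align*}
(-\partial_t-\nu\Delta)\chi_\ep(v)&\ge\frac v{v+\ep}\big(F-h+\nu\Lambda|Du|^2\big)-\frac{\nu\Lambda v^2}{(v+\ep)^2}|Du|^2\\
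&\ge\frac v{v+\ep}(F-h).
\end{align*}
Letting $\ep\to0$, we find $-\partial_tu-\nu\Delta u\ge F-h$ in $Q_T$. Thus $\sigma$ is a measure $\sigma_T$ carried by $\{t=T\}$.

Since $u\ge0$, formula \eqref{duh} implies $\sigma_T\le\psi$. So $\sigma_T\in L^1(\Omega)$, and $u(t)\to\psi-\sigma_T$ in $L^1$ as $t\to T$. On the other hand, \eqref{exp} gives $\into e^{-\Lambda u(t)}\le\into e^{-\Lambda\psi}+C(T-t)$. Therefore $\sigma_T=0$.

\emph{Continuity of $m$.} The drift $b=H_p(m,Du)$ satisfies $|b|^2\le CK$. By \cite{P15}, a nonnegative distributional solution of the Kolmogorov equation with $b\in L^2(Q_T)$ and $m|b|^2\in L^1(Q_T)$ belongs to $C([0,T];L^1(\Omega))$.

\emph{Positivity of $m$.} We follow an argument of Nash \cite{N}. For $0<\ep<1$, let $L=\log(m_n+\ep)$ and $y(t)=-\into L(t)$. Then
\[
y'\le-\frac\nu2\into|DL|^2+C\into|b_n|^2,\qquad\text{where}\quad\iq|b_n|^2\le C .
\]
The set $\{m_n(t)\ge1/2\}$ carries at least half of the mass. By the $L^{1+\gamma}$ bound, its measure is at least some $c>0$. On this set $L-\into L\ge y-\log2$, so Poincar\'e's inequality gives $\into|DL|^2\ge c(y-\log2)_+^2$.

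Hence $z=y-\log2-C\int_0^t\into|b_n|^2$ satisfies $z'\le-cz_+^2$. It follows that $y(t)\le C(1+1/t)$, uniformly in $n$ and $\ep$. Letting $n\to\infty$ and $\ep\to0$, we get $\log m(t)\in L^1(\Omega)$ for a.e.\ $t$.
\end{proof}

\section{Uniqueness for non singular and singular congestion}

\begin{proof}[Proof of Theorem \ref{uniqueness}]
Condition \eqref{lions} implies $\alpha\le\beta$, with equality only if $\alpha=\beta=2$. Let $(u_i,m_i,w_i)$, $i=1,2$, be weak solutions. Add \eqref{cross} for $(i,j)=(1,2)$ and $(2,1)$, and subtract it for $(1,1)$ and $(2,2)$. By \eqref{Dii},
\[
D_{12}+D_{21}+\iq E+\into\big(G(m_1(T))-G(m_2(T))\big)\big(m_1(T)-m_2(T)\big)=0 .
\]
All the terms are nonnegative, so $E=0$ a.e. By \eqref{mono}, $w_1=w_2$ a.e.\ in $\{m_1+m_2>0\}$.

\emph{The density.} The difference $\rho=m_1-m_2$ solves
\[
\partial_t\rho-\nu\Delta\rho=\dive(w_1-w_2),\qquad\rho(0)=0 .
\]
Unless $\mu=0$ and $\alpha=\beta=2$, both fluxes vanish where $m_1=m_2=0$. Then $w_1=w_2$ and $\rho=0$. In the exceptional case $w_i\in L^2(Q_T)$ by \eqref{state}, so $\rho\in L^2(0,T;H^1)$. The field $w_1-w_2$ vanishes outside $\{\rho=0\}$, and $D\rho=0$ a.e.\ on that set. Testing the equation with $\rho$ gives $\rho=0$ again.

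\emph{The value function.} Write $m=m_1=m_2$, $w=w_1$ and $z=u_1-u_2$. Where $m>0$ we have $H_p(m,Du_1)=H_p(m,Du_2)$. By convexity it follows that
\begin{equation}\label{zero}
w\cdot Dz-m(h_1-h_2)=0 .
\end{equation}
This also holds where $m=0$, because there $w=0$ or $Dz=0$.

Let $J(s)=\sqrt{1+s^2}-1$. The two solutions have the same source and the same terminal value. Since $J$ is convex and $|J'|\le1$, the chain rule for functions of bounded variation in time gives
\[
(-\partial_t-\nu\Delta)J(z_\de)\le-J'(z_\de)(h_1-h_2)_\de+(\sigma_1+\sigma_2)_\de ,
\]
with terminal value $0$. We multiply by $m_\de$ and integrate on $(t,T]\times\Omega$:
\[
\into m_\de(t)J(z_\de(t))\le\iq\big|w_\de\cdot Dz_\de-m_\de(h_1-h_2)_\de\big|+\int m_\de\,d(\sigma_1+\sigma_2)_\de .
\]
By Lemma \ref{crossed}, \eqref{Dii} and \eqref{zero}, the right-hand side tends to $0$. Hence $z=0$ a.e.\ in $\{m>0\}$.

If $\beta\le2$ and $\mu>0$, then $m>0$ a.e.\ by Theorem \ref{existence}(b), so $z=0$. If $\mu=0$, then $Dz=0$ a.e.\ in $\{m>0\}$, and also in $\{m=0\}$ by the definition of a vacuum. So $z$ depends only on $t$. Since $m(t)$ has unit mass, $z=0$.
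\end{proof}

\section{Non uniqueness and vacuum}

\subsection{Proof of Theorem \ref{nonuniq}}
It is enough to treat $N=1$, by considering functions of $x_1$ only. It is also enough to treat one value of $\nu$. Indeed, for $\Lambda>0$, replacing $t$ by $\Lambda^{\beta-1}t$ and multiplying $(u,P,F,\nu)$ by $(\Lambda,\Lambda,\Lambda^\beta,\Lambda^{\beta-1})$ maps solutions to solutions.

We take $P>0$ and
\begin{equation}\label{Fex}
F(t,x,m)=H(t,1,0)+a(t,x)(m-1),\qquad a>0 .
\end{equation}
Then $(u,m)=(0,1)$ is a solution. With $M=1+\mu$, set
\[
b=\frac{P^{\beta-1}}{M^\alpha},\qquad d=\frac{\alpha b}M,\qquad e=\frac{(\beta-1)b}P,\qquad\eta=\frac{\alpha bP}{\beta M}.
\]
The linearization of \eqref{mfg} at $(0,1)$ is
\begin{equation}\label{lin}
\begin{aligned}
-v_t-\nu v_{xx}+bv_x&=(a+\eta)\rho,&\qquad v(T)&=0,\\
\rho_t-\nu\rho_{xx}&=\big((b-d)\rho+ev_x\big)_x,&\rho(0)&=0 .
\end{aligned}
\end{equation}
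The assumption on $\alpha$ means that $\omega:=d^2/(4e)-\eta>0$ for every $P>0$.

\medskip
\emph{Step 1: a nontrivial solution of \eqref{lin}.} Let $a=a(t)$, $k=2\pi$, and $(v,\rho)=\operatorname{Re}\big((V(t),R(t))e^{-ikx}\big)$. Then
\[
\dot V=(\nu k^2-ikb)V-(a+\eta)R,\qquad\dot R=-\big(\nu k^2+ik(b-d)\big)R-k^2eV .
\]
The quotient $Z=V/R$ satisfies
\begin{equation}\label{ric}
\begin{split}
\dot Z&=(2\nu k^2-ikd)Z+k^2eZ^2-(a+\eta)\\
&=2\nu k^2Z+k^2e\big(Z-iY(P)\big)^2+\omega-a,
\end{split}
\end{equation}
where $Y(P)=\alpha P/(2k(\beta-1)M)$. We must join $R=0$ to $V=0$. We do so in two stages with constant coefficients, first for $\nu=0$.

In the second stage take $P=a=1$. Let $Z_2(s)$ be the solution of \eqref{ric} that reaches $0$ after a time $s$. Then
\[
Z_2(s)=(1+\eta)\big(s+\tfrac i2kd\,s^2\big)+O(s^3).
\]
Fix $s_2>0$ so small that $\operatorname{Im}Z_2(s_2)>0$ and $\operatorname{Im}Z_2'(s_2)>0$.

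In the first stage take $P=P_1$, where $Y(P_1)=\operatorname{Im}Z_2(s_2)$, and take $a=\omega/2$. The solution with $(V,R)(0)=(1,0)$ has
\[
Z_1(s)=iY(P_1)-\vartheta\cot(k^2e\vartheta s),\qquad\vartheta^2=\frac\omega{2k^2e}.
\]
It runs through the whole line $\operatorname{Im}Z=Y(P_1)$ with nonzero speed. Hence the map $(s,s')\mapsto Z_1(s)-Z_2(s')$, from $\R^2$ to $\mathbb C$, has a nondegenerate zero $(s_1,s_2)$.

Now take $\nu>0$ small, and join the two stages by a smooth transition of the positive coefficients $(P,a)$ of short duration. Near $(s_1,s_2)$, this changes the matching map by a continuous and uniformly small amount. By Brouwer's degree, the perturbed map still has a zero.

We have thus found $\nu,T>0$, smooth positive functions $P(t)$ and $a_0(t)$, and a solution $(v_0,\rho_0)\ne0$ of \eqref{lin} with $a=a_0$. The zeros of $R$ are simple, so $\rho_0\ne0$ a.e.

\medskip
\emph{Step 2: the nonlinear problem.} Let $X=C(\overline{Q_T})$ and
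\[
\mathcal B\varphi=\partial_x\int_t^T\Gamma_{s-t}\varphi(s)\,ds,\qquad\mathcal F\varphi=\partial_x\int_0^t\Gamma_{t-s}\varphi(s)\,ds .
\]
As $N=1$, these operators are bounded from $L^4(Q_T)$ into a H\"older space. In particular they are compact on $X$. For $(\pi,\rho)\in X^2$ and small $\ep$, put
\begin{align*}
h_\ep&=\ep^{-1}\big[H(t,1+\ep\rho,\ep\pi)-H(t,1,0)\big],\\
w_\ep&=\ep^{-1}\big[(1+\ep\rho)H_p(t,1+\ep\rho,\ep\pi)-H_p(t,1,0)\big].
\end{align*}
Since $P>0$, these extend smoothly to $\ep=0$, with $h_0=b\pi-\eta\rho$ and $w_0=(b-d)\rho+e\pi$. Consider
\[
\Phi(\ep,\pi,\rho,a)=\big(\pi-\mathcal B[a\rho-h_\ep],\ \rho-\mathcal F[w_\ep]\big).
\]
It vanishes at $(0,\partial_xv_0,\rho_0,a_0)$. Its derivative $\mathcal L$ in $(\pi,\rho)$ at this point is a compact perturbation of the identity. Its derivative in $a$ is $\chi\mapsto-(\mathcal B[\chi\rho_0],0)$.

Let $\mathcal R$ be the sum of the range of $\mathcal L$ and of $\{(\mathcal B[\chi\rho_0],0):\chi\text{ smooth}\}$. We claim that $\mathcal R=X^2$. The space $\mathcal R$ is closed, since it contains a closed subspace of finite codimension. The functions $\chi\rho_0$ are dense in $L^4(Q_T)$, because $\rho_0\ne0$ a.e. So $\mathcal R$ contains $(\mathcal B\varphi,0)$ for every $\varphi\in X$. Given $(y_1,y_2)\in X^2$, solve the Volterra equation
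\[
\rho-\mathcal F[(b-d)\rho+ey_1]=y_2 .
\]
Then $\mathcal L(y_1,\rho)=(y_1-\mathcal B\varphi,y_2)$ for some $\varphi\in X$, which proves the claim.

Therefore the derivative of $\Phi$ in $(\pi,\rho,a)$ is already onto when $a-a_0$ ranges over a suitable finite dimensional space of smooth functions. The implicit function theorem gives, for small $\ep\ne0$, a zero $(\ep,\pi,\rho,a)$ of $\Phi$ with $(\pi,\rho,a)$ close to $(\partial_xv_0,\rho_0,a_0)$. In particular, $a$ is smooth and positive and $\rho\not\equiv0$. The pair
\[
u=\ep\int_t^T\Gamma_{s-t}(a\rho-h_\ep)\,ds,\qquad m=1+\ep\rho>0
\]
solves \eqref{mfg} with the coupling \eqref{Fex}. Since $\pi$ and $\rho$ are H\"older continuous, it is a classical solution by Schauder estimates. It differs from $(0,1)$. \qed

\subsection{The role of the vacuum}
The next example shows that Definition \ref{def} cannot be tightened at the endpoint left out in \cite{AP}.

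\begin{prop}
Let $N=1$, $H=|p|^2/(2m^2)$ and $m_0=1$. There are smooth $F,G$, strictly increasing in $m$, for which the unique density vanishes on an open set, the inequality \eqref{sub} is strict, and no weak solution has $w=0$ a.e.\ in $\{m=0\}$.
\end{prop}

\begin{proof}
Choose a smooth $m_*\ge0$, even in $x$ and of unit mass, with $m_*(0)=1$. We require that $m_*$ vanish near $x=\pm1/4$ for $t\ge T/2$, and that $\int_{-1/4}^{1/4}m_*\,dx$ be nonconstant on $[T/2,T]$. Put
\[
w_*=\int_0^x\partial_tm_*\,dy-\nu\partial_xm_*,\qquad u_*=\int_0^xm_*w_*\,dy .
\]
Both functions are periodic, because the mass is constant and $w_*$ is odd. Let $\zeta\ge0$ be smooth, nonzero and supported in $\{m_*=0\}$. Set
\[
F=-\partial_tu_*-\nu\partial_{xx}u_*+\tfrac12w_*^2+\zeta+m-m_*,\qquad G=u_*(T)+m-m_*(T).
\]
Then $(u_*,m_*,w_*)$ is a weak solution, with $\sigma=\zeta$. By Lemma \ref{modelmono} and Theorem \ref{uniqueness}, every weak solution has density $m_*$. If its flux vanished on $\{m_*=0\}$, the mass in $(-1/4,1/4)$ would be constant for $t\ge T/2$, a contradiction.
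\end{proof}

\begin{remark}\label{noflux}
For $\mu=0$ and $\alpha>\beta$, the $L^1$ norm of the flux is not bounded in terms of the sup norms of the data. Take $N=1$ and $H$ as in \eqref{model}. Let $p_j$ be the odd periodic function equal to $\sin4\pi x$ on $[0,\frac14]$ and to $j^{-1}\sin8\pi jx$ on $[\frac14,\frac12]$. Define periodic functions $u_j,m_j$ by
\[
u_j'=p_j,\qquad u_j(0)=0,\qquad m_j^\alpha=\frac\alpha\nu\Big(j^{-\beta}+\int_x^{1/2}|p_j|^{\beta-2}p_j\Big).
\]
Then $|p_j|^\beta\le Cm_j^\alpha$. Hence $(u_j,m_j)$ is a stationary solution of \eqref{mfg} for the uniformly bounded data $F=-\nu p_j'+H(m_j,p_j)$, $G=u_j$ and $m_0=m_j$. The mass can be normalized by multiplying $p_j$ and $m_j$ by constants which stay away from $0$ and $\infty$. On $[\frac14,\frac12]$, the function $m_j$ makes $j$ oscillations of size comparable to $j^{-\beta/\alpha}$. So the flux $w_j=-\nu m_j'$ satisfies $\|w_j\|_{L^1}\ge cj^{1-\beta/\alpha}\to\infty$.
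\end{remark}

\end{document}
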